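\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Main Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A Proof of the Universality Theorem\\ by Induction along the Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminary}

In [Got] G\"ottsche conjectured, on the evidence of the formulae of [V] and [KP], that the number of $\delta$-nodal curves in a sufficiently ample linear system on a surface is a universal polynomial in four Chern numbers. In [Liu1] and [Liu2] Liu derived this universality theorem from family Seiberg-Witten theory. A topological approach was given in [Ka]. In [Tz] the theorem was proved by algebraic cobordism and degenerations of Hilbert schemes, and in [R] by a general result on tautological integrals.

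The shortest proof we know of is that of Kool, Shende and Thomas [KST]; see [BD] for a recent account. It rests on three substantial inputs: the equigeneric and equisingular deformation theory of curve singularities, the BPS calculus of [PT], and the recursion of [EGL] on Hilbert schemes of points.

The proof given here uses none of these, and it does not involve Hilbert schemes. We write the number of nodal curves as a linear combination of Euler characteristics of coherent sheaves on the Cartesian power $M^\delta$ of the surface. These sheaves look the same in all local coordinates. A short induction on the number of factors shows that this property already forces their Euler characteristics to be universal.

\begin{main}
For each $\delta\geq 1$ there is a polynomial $T_\delta\in{\bf Q}[z_1,z_2,z_3,z_4]$ of degree $\delta$, with leading form $(3z_1-2z_2+z_4)^\delta/\delta!$, which has the following property. If $M$ is a smooth projective surface and $L$ is a $3\delta$-very ample line bundle on $M$, then a general $\delta$-dimensional linear subsystem of $|L|$ contains exactly
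$$T_\delta\bigl(c_1(L)^2,\ c_1(L)\cdot c_1(M),\ c_1(M)^2,\ c_2(M)\bigr)$$
$\delta$-nodal curves.
\end{main}

We work over a fixed algebraically closed field ${\bf k}$ of characteristic zero, for instance ${\bf C}$. Surfaces are connected and points are closed. A curve, possibly reducible, is {\it $\delta$-nodal} if it has exactly $\delta$ singular points and all of them are nodes. The bundle $L$ is {\it $k$-very ample} if $H^0(M,L)\to H^0(L|_\xi)$ is onto for all subschemes $\xi\subset M$ of length $k+1$, and hence for all shorter ones.

Since $3\delta\leq 5\delta-1$, the theorem contains the main theorem of [Liu2], where $L$ is assumed $(5\delta-1)$-very ample. There the curves are counted with G\"ottsche's weights. We check in the appendix that the weighted number is the actual one. We do not recover the sharper bound of [KST], who need only $\delta$-very ampleness, and we do not determine the generating series of the $T_\delta$.

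The paper is arranged as follows. In section \ref{section; natural} we define natural sheaves on $M^n$. In section \ref{section; bundle} we construct, by a single blowing up of $M^\delta$, a vector bundle which imposes $\delta$ singular points. Section \ref{section; proof} contains the induction, which is the heart of the matter, and the proof of the main theorem.

Several ideas are borrowed. Counting on a space of limits of $\delta$ double points is G\"ottsche's idea, and lemma \ref{lemm; bundle}(ii) and proposition \ref{prop; finite} are variants of his argument in section 5 of [Got]. Our blowing up is the classical Nash transform of a sheaf, see [OZ]. That a construction which is local on $M$ should yield universal numbers is the principle of [Li] and [R], the works closest to ours in spirit. They implement it in singular cohomology, by an inclusion-exclusion over partitions and a comparison with Hilbert schemes of the fibers of the tangent bundle. We replace this by d\'evissage in the sense of Grothendieck. Filtrations and Euler characteristics of particular sheaves defined by the diagonals of $M^n$ were studied by Scala [S1], [S2]. What we believe to be new is proposition \ref{prop; induction} and its application through formula (\ref{eq; count}).

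\subsection{Our Notations and the Standard Facts Used}

$\bullet$ $\Omega$, $K$--the cotangent bundle of $M$ and its determinant.

$\bullet$ $p_i$--the $i$-th projection $M^n\to M$.

$\bullet$ $\Delta_{ij}$, $\cI_{ij}$--the diagonal $\{x_i=x_j\}\subset M^n$, for $i<j$, and its ideal sheaf.

$\bullet$ $M^n_\circ$--the complement of all the $\Delta_{ij}$.

$\bullet$ $\hat\cG_x$, $\cG|_x$--the completed stalk and the fiber of a coherent sheaf $\cG$ at $x$.

$\bullet$ $\cP$--the bundle of $1$-jets of $L$, an extension $0\to\Omega\otimes L\to\cP\to L\to 0$. Where $L$ is trivialized, $\cP=\cO\oplus\Omega$ and the jet of $f$ is $(f,df)$.

$\bullet$ $\cJ$--the bundle $\bigoplus_i p_i^*\cP$ of rank $3n$ on $M^n$.

\medskip

Besides elementary commutative algebra, we use the K\"unneth and Hirzebruch-Riemann-Roch formulae and the following three facts.

\medskip

\noindent {\bf Bertini's theorem} ([Ha], III.10.8). Given a morphism from a smooth variety to a projective space, the pre-image of a general linear subspace of codimension $c$ is smooth of codimension $c$, or empty.

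\medskip

\noindent {\bf Serre's theorem} ([EGA], 2.2.1 and 2.3.1). Let $\pi:W\to X$ be the blowing up of an ideal sheaf $\fa$ on a variety $X$. Let $\cA$ be coherent on $X$, and let $\tilde\cA$ be the sheaf on $W$ associated with the graded module $\bigoplus_{m\geq 0}\fa^m\cA$. Then for all large $m$ we have $\pi_*(\tilde\cA(m))=\fa^m\cA$ and $R^i\pi_*(\tilde\cA(m))=0$ for $i>0$.

\medskip

\noindent {\bf Representations of $GL_2$} ([FH], lectures 6 and 11). Let $H={\bf k}^2$. The representations $\Sym^aH\otimes(\det H)^b$ are irreducible, and so are their $n$-fold external tensor products under $GL_2^n$. Moreover
\begin{equation}\label{eq; CG}
\Sym^aH\otimes\Sym^{a'}H\cong\bigoplus_{0\leq t\leq\min(a,a')}\Sym^{a+a'-2t}H\otimes(\det H)^t .
\end{equation}

\section{The Natural Sheaves on $M^n$}\label{section; natural}

We fix a finite set $\Sigma$ of pairs $(M,L)$, each consisting of a smooth projective surface and a line bundle. Finiteness lets us choose large integers for all the pairs at once. It will be removed by linear algebra in subsection \ref{subsection; main}.

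Let $(M,L),(M',L')\in\Sigma$, $x\in M^n$ and $x'\in M'^n$. A {\it formal isomorphism} from $x$ to $x'$ is a ${\bf k}$-isomorphism between the formal neighborhoods of the finite sets $\{x_1,\dots,x_n\}\subset M$ and $\{x'_1,\dots,x'_n\}\subset M'$ which sends each $x_i$ to $x_i'$, together with an isomorphism of $L$ with $L'$ over these neighborhoods. It induces an isomorphism of rings $\hat\cO_{M^n,x}\cong\hat\cO_{M'^n,x'}$.

\begin{defin}
A natural sheaf $\cG$ on $M^n$ consists of a coherent sheaf on $M^n$ for each $(M,L)\in\Sigma$, together with a transport isomorphism $\hat\cG_x\cong\hat\cG_{x'}$ for each formal isomorphism from $x$ to $x'$, compatible with the isomorphism of rings. A subsheaf or a morphism, given for every pair in $\Sigma$, is natural if all the transports respect it.
\end{defin}

Since completion is exact, kernels, images, quotients, pre-images and finite intersections of natural objects are natural. So are direct sums, tensor operations, and products of ideals with subsheaves. The bundles $p_i^*L$, $p_i^*\Omega$ and $p_i^*\cP$ are natural by the chain rule. The ideal $\cI_{ij}$ is natural, because when $x_i=x_j$ a formal isomorphism acts in the same way on the $i$-th and $j$-th factors.

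Let $\iota:M^{n-1}\cong\Delta_{ij}\subset M^n$ insert a copy of $x_i$ in the $j$-th place. Formal isomorphisms starting at $y$ and at $\iota(y)$ are the same thing. So $\iota^*$ and $\iota_*$ preserve naturality, and the natural subsheaves of $\iota_*\cG$ are the push-forwards of those of $\cG$.

\begin{defin}
A simple bundle on $M^n$ is a natural sheaf of the form
$$\bigotimes_{1\leq i\leq n}p_i^*\bigl(\Sym^{a_i}\Omega\otimes K^{b_i}\otimes L^{e_i}\bigr),$$
with exponents independent of $(M,L)$. A standard bundle is a natural sheaf having a finite natural filtration whose graded pieces are naturally isomorphic to simple bundles.
\end{defin}

\begin{lemm}\label{lemm; standard}
(i). The exterior powers $\Lambda^q\cJ$ are standard.

(ii). If $\cG$ is standard on $M^n$ and $t\geq 0$, then $\cI_{ij}^t\cG/\cI_{ij}^{t+1}\cG$ is the push-forward by $\iota$ of a standard bundle on $M^{n-1}$.
\end{lemm}

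\noindent Proof: (i). The bundle $\cJ$ is an extension of $\bigoplus p_i^*L$ by $\bigoplus p_i^*(\Omega\otimes L)$. The graded pieces of the induced filtration of $\Lambda^q\cJ$ are direct sums of bundles $\bigotimes_ip_i^*(\Lambda^{a_i}\Omega\otimes L^{e_i})$ with $a_i\leq 2$, and these are simple.

(ii). The conormal bundle of $\Delta_{ij}$ is canonically $p_i^*\Omega$, so the quotient is $\iota_*(\iota^*\cG\otimes p_i^*\Sym^t\Omega)$. If $\cG$ is simple, the bundle in parentheses is a direct sum of simple bundles by (\ref{eq; CG}). This decomposition is natural because (\ref{eq; CG}) is $GL_2$-equivariant. In general, apply this to the graded pieces of $\cG$. $\Box$

\section{The Construction of the Bundle of Limiting Jets}\label{section; bundle}

In this section $X=M^\delta$, $X_\circ=M^\delta_\circ$ and $r=3\delta$.

Let $U\subset M$ be affine and open. The sets $U^\delta$ cover $X$, as $M$ is projective. A section $s\in H^0(U,L)$ defines a section ${\bf j}(s)$ of $\cJ$ over $U^\delta$, whose value at $x$ lists the $1$-jets of $s$ at $x_1,\dots,x_\delta$. Let $\cF_U\subset\cJ|_{U^\delta}$ be the subsheaf generated by all the ${\bf j}(s)$.

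\begin{lemm}\label{lemm; F}
The $\cF_U$ glue to a natural subsheaf $\cF\subset\cJ$, which equals $\cJ$ over $X_\circ$.
\end{lemm}

\noindent Proof: Let $x\in U^\delta$, and let $\hat L$ be the space of sections of $L$ on the formal neighborhood of $\{x_1,\dots,x_\delta\}$. Taking jets gives a continuous map ${\bf j}:\hat L\to\hat\cJ_x$. The image of $H^0(U,L)$ is dense in $\hat L$, and all submodules of $\hat\cJ_x$ are closed. So the completed stalk of $\cF_U$ at $x$ is the submodule generated by ${\bf j}(\hat L)$. This description does not involve $U$ and is respected by formal isomorphisms. If the $x_i$ are distinct, then $\hat L\to\cJ|_x$ is onto, and Nakayama's lemma gives the last assertion. $\Box$

\begin{defin}
Let $\cF_q$ be the image of $\Lambda^q\cF\to\Lambda^q\cJ$, for $0\leq q\leq r$. Let $\fa\subset\cO_X$ be the ideal of maximal minors, defined by $\cF_r=\fa\cdot\Lambda^r\cJ$. Let $\pi:W\to X$ be the blowing up of $\fa$, and let $\cE$ be the image of $\pi^*\cF\to\pi^*\cJ$.
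\end{defin}

By lemma \ref{lemm; F}, each $\fa^m\cF_q$ is a natural subsheaf of $\Lambda^q\cJ$ and equals $\Lambda^q\cJ$ over $X_\circ$. The space $W$ is an integral projective variety of dimension $2\delta$ containing $X_\circ$ as an open subset. We need no information about its singularities.

\begin{lemm}\label{lemm; bundle}
(i). The sheaf $\cE$ is locally free of rank $r$.

(ii). If $L$ is $(r-1)$-very ample, the map $H^0(M,L)\otimes\cO_W\to\cE$ given by ${\bf j}$ is onto.

(iii). For all large $m$ we have $\chi(W,\Lambda^q\cE\otimes\cO_W(m))=\chi(X,\fa^m\cF_q)$.
\end{lemm}

\noindent Proof: (i). Let $w\in W$. Write local generators of $\cF$ as the columns of a matrix with $r$ rows. Its maximal minors generate the non-zero principal ideal $\fa\cO_{W,w}$. As the ring is local, one of the minors divides all the others. By Cramer's rule its $r$ columns span all the columns, so they form a basis of $\cE_w$.

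(ii). Let $w\in W$, and choose an affine open $U$ on which $L$ is trivial, with $\pi(w)\in U^\delta$. Make $\cP|_U=\cO\oplus\Omega$ an algebra by declaring products of forms to be zero. Then $\pi^*\cJ$ is a sheaf of $\cO_W$-algebras near $w$, and ${\bf j}$ is a ring homomorphism by the Leibniz rule. So $\cE$, which is spanned by the image of ${\bf j}$, is a subalgebra, and $H^0(U,\cO)\to\cE|_w$ is a surjection of ${\bf k}$-algebras. Hence $H^0(U,L)\to\cE|_w$ is the restriction map to a subscheme of length $r$. By assumption $H^0(M,L)$ maps onto $\cE|_w$.

(iii). Let $\Spec R\subset X$ be open and let $0\neq a\in\fa$. On the chart $\Spec R[\fa/a]$ of $W$, the sheaf associated with $\bigoplus_m\fa^m\cF_q$ is given by the module
$$\bigcup_m a^{-m}\fa^m\cF_q=R[\fa/a]\cdot\cF_q .$$
This is the image of $\Lambda^q\cE\to\pi^*\Lambda^q\cJ$. That map is injective, being a generic isomorphism of vector bundles on an integral scheme. So $\tilde\cF_q=\Lambda^q\cE$, and Serre's theorem applies. $\Box$

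\section{The Induction and the Enumeration of the Nodal Curves}\label{section; proof}

\subsection{The Euler Characteristics of Natural Sheaves}

\begin{defin}
A function on $\Sigma$ is $d$-polynomial if it is given by a polynomial of degree $\leq d$, with rational coefficients, in $c_1(L)^2$, $c_1(L)\cdot c_1(M)$, $c_1(M)^2$ and $c_2(M)$. A natural sheaf $\cG$ is $d$-universal if $\chi(\cA)$ is $d$-polynomial for every natural subsheaf $\cA\subset\cG$, including $\cG$ itself.
\end{defin}

What matters below is that the bounds on $d$ do not depend on $\Sigma$.

\begin{lemm}\label{lemm; closed}
The property of being $d$-universal passes to natural subsheaves, quotients and extensions, and to push-forwards by $\iota$.
\end{lemm}

\noindent Proof: For subsheaves and for $\iota_*$ this is clear. Let $0\to\cG'\to\cG\stackrel{f}{\to}\cG''\to 0$ be a natural exact sequence. For quotients use $\chi(\cA)=\chi(f^{-1}\cA)-\chi(\cG')$, where $\cA\subset\cG''$. For extensions use $\chi(\cA)=\chi(\cA\cap\cG')+\chi(f(\cA))$, where $\cA\subset\cG$. $\Box$

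\begin{prop}\label{prop; induction}
Let $\cG$ be a standard bundle on $M^n$, $n\geq 1$.

(i). If a natural subsheaf $\cA\subset\cG$ equals $\cG$ over $M^n_\circ$, then $\chi(\cG/\cA)$ is $(n-1)$-polynomial.

(ii). The bundle $\cG$ is $n$-universal.
\end{prop}

\noindent Proof: We use induction on $n$. For $n=1$ statement (i) is trivial, since $\cA=\cG$.

\medskip

\noindent {\bf Step I}: Statement (ii) for $n-1$ implies statement (i) for $n$.

The sheaf $\cG/\cA$ is supported on the union of the $\Delta_{ij}$. On each member of a finite affine cover of $M^n$, write $\cA$ as a finite intersection of primary submodules $Q\subset\cG$. Each $\cG/Q$ has irreducible support, which therefore lies in a single $\Delta_{ij}$. So $Q\supset\cI_{ij}^N\cG$ for large $N$. Hence there is one $N$ such that $\cA\supset\bigcap_{i<j}\cI_{ij}^N\cG$ for all the pairs in $\Sigma$. In other words, $\cG/\cA$ is a quotient of the image of the natural morphism
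$$\cG\longrightarrow\bigoplus_{i<j}\cG/\cI_{ij}^N\cG .$$
By lemma \ref{lemm; standard}(ii) the right hand side is an iterated extension of push-forwards of standard bundles on $M^{n-1}$. These are $(n-1)$-universal by induction. By lemma \ref{lemm; closed}, so is $\cG/\cA$.

\medskip

\noindent {\bf Step II}: Statement (i) for $n$ implies statement (ii) for $n$.

By lemma \ref{lemm; closed} we may assume that $\cG$ is simple. By Riemann-Roch, $\chi(M,\Sym^a\Omega\otimes K^b\otimes L^e)$ is $1$-polynomial. So $\chi(\cG)$ is $n$-polynomial, by the K\"unneth formula.

Let $\cA\subset\cG$ be natural and let $x\in M^n_\circ$. Choose formal coordinates and a trivialization of $L$ at each $x_i$. As the $x_i$ are distinct, independent linear changes of these $n$ coordinate systems are formal isomorphisms from $x$ to itself. They make $\cG|_x$ an irreducible representation of $GL_2^n$, and they preserve the image of $\cA$ in $\cG|_x$. So this image is either zero or the whole fiber. Any two tuples of $n$ distinct points are formally isomorphic, so the same alternative holds at all points of $M^n_\circ$ and for all the pairs in $\Sigma$.

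In the first case all local sections of $\cA$ vanish on a dense set, so $\cA=0$. In the second case $\cA=\cG$ over $M^n_\circ$ by Nakayama's lemma, and $\chi(\cA)=\chi(\cG)-\chi(\cG/\cA)$ is $n$-polynomial by (i). $\Box$

\subsection{The Identification of the Number of Nodal Curves}

We return to the notation of section \ref{section; bundle} and assume that $L$ is $3\delta$-very ample. The map of lemma \ref{lemm; bundle}(ii) defines a section $\sigma$ of $\cE\boxtimes\cO(1)$ on $W\times|L|$. For $x\in X_\circ$, it vanishes at $(x,C)$ exactly when $C$ is singular at $x_1,\dots,x_\delta$. The next proposition is a routine application of Bertini's theorem, and we defer its proof to subsection \ref{subsection; finite}.

\begin{prop}\label{prop; finite}
Let $V\subset|L|$ be a general linear subsystem of dimension $\delta$. The zero scheme $Z$ of $\sigma$ on $W\times V$ is finite and reduced, and it lies in $X_\circ\times V$. Its points are the pairs $(x,C)$ in which $C\in V$ is $\delta$-nodal and $x$ is an ordering of its nodes.
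\end{prop}

Let $\nu(M,L)=\#Z/\delta!$ be the number of $\delta$-nodal curves in $V$.

\begin{prop}\label{prop; count}
For all large $m$,
\begin{equation}\label{eq; count}
\delta!\,\nu(M,L)=\sum_{q=0}^{r}(-1)^{r-q}\binom{q+\delta}{\delta}\,\chi(M^\delta,\fa^m\cF_q).
\end{equation}
\end{prop}

\noindent Proof: Exterior multiplication by $\sigma$ defines the Koszul complex on $W\times V$,
$$0\to\cO\to\cE\boxtimes\cO(1)\to\Lambda^2\cE\boxtimes\cO(2)\to\cdots\to\Lambda^r\cE\boxtimes\cO(r)\to 0 .$$
It is exact away from $Z$. At a point of $Z$ the variety $W\times V$ is smooth of dimension $r$, and the $r$ components of $\sigma$ generate the maximal ideal, so they form a regular sequence. Thus the only cohomology of the complex is a sheaf of length $\#Z$ at the last term. This remains true after tensoring with the line bundle $\cO_W(m)$. Now take Euler characteristics, and use the K\"unneth formula, $\chi({\bf P}^\delta,\cO(q))=\binom{q+\delta}{\delta}$ and lemma \ref{lemm; bundle}(iii). $\Box$

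\subsection{The Proof of the Main Theorem}\label{subsection; main}

Let $\Sigma$ be any finite set of pairs $(M,L)$ with $L$ $3\delta$-very ample, and choose $m$ such that (\ref{eq; count}) holds for all of them. By lemma \ref{lemm; standard}(i) and proposition \ref{prop; induction}(i), replacing each $\fa^m\cF_q$ by $\Lambda^q\cJ$ changes the right hand side of (\ref{eq; count}) by a $(\delta-1)$-polynomial function.

We evaluate the sum obtained in this way. If $\alpha_1,\dots,\alpha_r$ are the Chern roots of $\cJ$, then $\sum_q(-1)^{r-q}\binom{q+\delta}{\delta}ch(\Lambda^q\cJ)$ is the coefficient of $u^\delta$ in
$$(1+u)^\delta\prod_{i=1}^r\bigl((e^{\alpha_i}-1)+ue^{\alpha_i}\bigr).$$
Every term of this coefficient contains at least $r-\delta=2\delta=\dim X$ factors $e^{\alpha_i}-1$. So the coefficient is $c_{2\delta}(\cJ)$, and by Riemann-Roch the sum equals
$$\int_Xc_{2\delta}(\cJ)=\Bigl(\int_Mc_2(\cP)\Bigr)^\delta=\bigl(3c_1(L)^2-2c_1(L)\cdot c_1(M)+c_2(M)\bigr)^\delta .$$

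Let $A(\Sigma)$ be the set of polynomials in ${\bf Q}[z_1,z_2,z_3,z_4]$ which have leading form $(3z_1-2z_2+z_4)^\delta/\delta!$ and which compute $\nu$ on $\Sigma$. We have shown that $A(\Sigma)$ is never empty. It is an affine subspace of the finite dimensional space of polynomials of degree $\leq\delta$. Choose $\Sigma$ such that $\dim A(\Sigma)$ is as small as possible. For any further pair $(M,L)$, the affine subspace $A(\Sigma\cup\{(M,L)\})\subset A(\Sigma)$ cannot have smaller dimension, so it is all of $A(\Sigma)$. Hence any $T_\delta\in A(\Sigma)$ computes $\nu(M,L)$ for every pair with $L$ $3\delta$-very ample. $\Box$

\subsection{The Finiteness and the Reducedness of $Z$}\label{subsection; finite}

\noindent Proof of proposition \ref{prop; finite}: By lemma \ref{lemm; bundle}(ii), the zero scheme $Y\subset W\times|L|$ of $\sigma$ is a projective space bundle over $W$. So $Y$ is integral of dimension $\dim|L|-\delta$, and it is smooth over $X_\circ$. Call $(x,C)\in Y$ good if $x\in X_\circ$, and $C$ has nodes at the $x_i$ and no other singularities. The good points form a constructible set, by Chevalley's theorem.

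Fix $x\in X_\circ$ and let $I=\prod_i\fm_{x_i}^2\subset\cO_M$, an ideal of colength $3\delta$. The fiber of $Y$ over $x$ is the linear system of $H^0(I\otimes L)$. We claim that $I\otimes L$ is globally generated. Otherwise all its sections would lie in $I'\otimes L$ for some ideal $I'\subset I$ of colength $3\delta+1$. But by $3\delta$-very ampleness, $H^0(I\otimes L)$ and $H^0(I'\otimes L)$ have the different codimensions $3\delta$ and $3\delta+1$ in $H^0(L)$.

Thus this linear system has no base points other than the $x_i$, and by Bertini's theorem its general member is smooth away from them. Also $H^0(I\otimes L)$ maps onto each $(\fm_{x_i}^2/\fm_{x_i}^3)\otimes L$, so the general member has a non-degenerate quadratic term at each $x_i$. So the good points are dense in every fiber over $X_\circ$. Being constructible, they contain a dense open subset $Y_\circ\subset Y$.

Since $\dim(Y-Y_\circ)<\dim|L|-\delta$, a general $V$ misses the image of $Y-Y_\circ$. Then $Z$ is the pre-image of $V$ under $Y_\circ\to|L|$, which is finite and reduced by Bertini's theorem. All its points are good. Conversely, a $\delta$-nodal curve in $V$ with an ordering of its nodes is a zero of $\sigma$. $\Box$

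\section{Appendix: The Comparison with G\"ottsche's Weighted Number}

This appendix is not used above. It only reconciles our count with the convention of [Got] and [Liu2].

Let $M^\delta_2$ be the closure, in the Hilbert scheme $M^{[3\delta]}$, of the locus of subschemes with ideal $\prod_i\fm_{x_i}^2$, $x\in X_\circ$. Let $L_{3\delta}$ be the tautological bundle, with fiber $H^0(L|_\xi)$ at $\xi$. The weighted number of nodal curves is $d_\delta(L)=\int_{M^\delta_2}c_{2\delta}(L_{3\delta})$.

The proof of lemma \ref{lemm; bundle}(ii) exhibits $\cE$, locally on $W$, as the algebra of a flat family of length $3\delta$ subschemes of $M$. The classifying morphisms of these families agree over $X_\circ$. So they glue to a surjection $h:W\to M^\delta_2$, which has degree $\delta!$. The bundles $h^*L_{3\delta}$ and $\cE$ are quotients of $H^0(L)\otimes\cO_W$ which agree over $X_\circ$, so they are equal. By proposition \ref{prop; finite} above and proposition 14.1 of [F],
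$$\delta!\,d_\delta(L)=\int_Wc_{2\delta}(\cE)=\int_{W\times V}c_{3\delta}(\cE\boxtimes\cO(1))=\#Z=\delta!\,\nu(M,L).$$
So the polynomial $T_\delta$ computes the weighted number as well.

\end{document}
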